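\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lmc}{\unlhd}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ar}{ar}

\title{The exact order type under contraction\\of multigraphs without large bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kami\'nski, Raymond and Trunck proved that edge contraction well-quasi-orders the multigraphs with at most $p$ components and no bond of order more than $k$. We determine the maximal order type of this well-quasi-order for all $p$ and $k$. The supremum of these ordinals is the Bachmann--Howard ordinal. We also determine the antichain rank of each of these classes.
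\end{abstract}

\section{Introduction}

A \emph{well-quasi-order} (\emph{wqo}) is a quasi-order in which every infinite sequence has a term lying below some later term. De Jongh and Parikh~\cite{dJP} showed that a wqo $Q$ has a linear extension of largest order type. This ordinal $o(Q)$ is the \emph{maximal order type} of $Q$. It is also the rank of the tree of bad sequences, so computing it gives the optimal quantitative form of a well-quasi-ordering theorem.

This has been done for Higman's Lemma and Kruskal's Tree Theorem~\cite{dJP,Sch,RW}; for the latter the answer is the small Veblen ordinal. Van der Meeren, Rathjen and Weiermann~\cite{MRW} realized the much larger Bachmann--Howard ordinal by a class of generalized trees. For graph minors, lower and upper bounds on logical strength were given by Friedman, Robertson and Seymour~\cite{FRS} and by Krombholz and Rathjen~\cite{KR}.

Our graphs are finite, non-empty and loopless, and may have parallel edges. We write $H\lmc G$ if $H$ can be obtained from $G$ by contracting edges, where loops are discarded and parallel edges are kept. A \emph{bond} is a minimal non-empty edge cut. Let $\G_{p,k}$ be the class of graphs with at most $p$ components whose bonds have order at most $k$. Kami\'nski, Raymond and Trunck~\cite{KRT} proved that $(\G_{p,k},\lmc)$ is a wqo, and that every contraction-closed wqo class lies in some $\G_{p,k}$. (They treated simple graphs in~\cite{KRT2}.) Their proof uses a minimal bad sequence and provides no ordinal bound, and we know of no later one. We compute $o(\G_{p,k})$ exactly.

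The answer involves the first uncountable ordinal $\Omega$, the natural sum $\oplus$ and product $\otimes$, and the collapsing function $\vartheta$ recalled in Section~\ref{s:prelim}. It also involves finite, computable sets $\B_w$ and $\C_k$ of graphs with positive integer edge weights, defined in Section~\ref{s:patterns}. They list the most general shapes that a 2-connected piece can have. The weights are less than $w$ in $\B_w$ and at most $k/2$ in $\C_k$. Writing $\nu(K)=\bigotimes_{e\in E(K)}\nu_{\wt(e)}$, we set, for $w,k\ge2$,
\[
\nu_1=\Omega^\omega,\qquad
\alpha_w=\bigoplus_{K\in\B_w}\nu(K),\qquad
\nu_w=\omega^{\omega^{\alpha_w+1}},\qquad
\beta_k=\bigoplus_{K\in\C_k}\nu(K).
\]
Our main result is as follows.

\begin{theorem}\label{t:main}
Let $\gamma_0=1$, $\gamma_1=\varepsilon_0$, and $\gamma_k=\vartheta(\beta_k+\Omega)$ for $k\geq2$. For all $p\ge1$ and $k\ge0$, the class $\G_{p,k}$ is well-quasi-ordered by $\lmc$ with maximal order type
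\[
o(\G_{p,k})=\gamma_k^{\,p}+\gamma_k^{\,p-1}+\dots+\gamma_k .
\]
\end{theorem}

Let $\Omega_0[\alpha]=\alpha$ and $\Omega_{n+1}[\alpha]=\Omega^{\Omega_n[\alpha]}$. The small Veblen ordinal is $\vartheta(\Omega^\omega)$ and the Bachmann--Howard ordinal is $\sup_n\vartheta(\Omega_n[\omega])$. The next statement shows that cacti already exceed the former, and that raising $k$ by two adds two levels to the tower.

\begin{corollary}\label{c:values}
\begin{enumerate}[(i)]
\item $o(\G_{1,2})=\vartheta(\Omega^\omega+\Omega)$ and $o(\G_{1,3})=\vartheta(\Omega^{\omega\cdot4}+\Omega)$.
\item For $p\geq1$, $k\ge2$ and $h=\lfloor k/2\rfloor$,
\[\vartheta(\Omega_{2h-1}[\omega])<o(\G_{p,k})<\vartheta(\Omega_{2h-1}[\omega^2]).\]
\item Every contraction-closed wqo class of graphs has maximal order type less than the Bachmann--Howard ordinal, and no smaller bound holds.
\end{enumerate}
\end{corollary}

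The \emph{antichain rank} $\ar(Q)$ of a wqo, also called its width, is the rank of the tree of non-empty sequences of pairwise incomparable elements~\cite{KT,DSS}. While all antichains of $\G_{p,k}$ are finite, this rank is as large as it can be.

\begin{theorem}\label{t:anti}
For all $p\ge1$ and $k\ge0$, we have $\ar(\G_{p,k})=o(\G_{p,k})$.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{s:prelim} fixes the notation and Section~\ref{s:patterns} constructs $\B_w$ and $\C_k$. The upper bound is proved in Section~\ref{s:upper}. Section~\ref{s:lower} contains the lower bound and the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:values}. Antichains are the topic of Section~\ref{s:anti}.

\paragraph{Conclusion.}
Theorem~\ref{t:main} gives the optimal ordinal bound in the theorem of~\cite{KRT} over its whole range, and reproves that theorem using only one of its structural lemmas. The value is given by a finite recursion, which we do not put in closed form for general $k$. Corollary~\ref{c:values} suggests that the theorem of~\cite{KRT} is unprovable in theories whose proof-theoretic ordinal is the Bachmann--Howard ordinal. We have not carried out the formalization that this would require.

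\section{Preliminaries}\label{s:prelim}

\paragraph{Graphs.}
We allow loops in intermediate constructions. For $F\subseteq E(G)$, the graph $G/F$ has edge set $E(G)\setminus F$, and its vertices are the vertex sets of the components of $(V(G),F)$, called \emph{branch sets}. For loopless graphs, $H\lmc G$ iff $H$ is isomorphic to some $G/F$. Contractions and isomorphisms are required to respect distinguished vertices (a root, or two terminals) and the weights of surviving edges.

A graph is \emph{2-connected} if it is connected, loopless, and has at least two edges and no cutvertex. A \emph{block} is a bridge or a maximal 2-connected subgraph. We write $\theta_w$ for the graph with two vertices and $w$ edges. Every bond lies in one block, every bond of $G/F$ is a bond of $G$, and the edges of a block of $G/F$ lie in one block of $G$. In a connected graph, two disjoint connected vertex sets can be extended to the two sides of a bond.

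Let $\R_k$ be the class of rooted connected graphs whose bonds have order at most $k$. To \emph{attach} a rooted graph at a vertex $v$ is to identify its root with $v$.

\paragraph{Quasi-orders.}
A map $f\colon P\to Q$ is a \emph{reflection} if $f(x)\le f(y)$ implies $x\le y$. If such a map exists and $Q$ is a wqo, then so is $P$, and $o(P)\le o(Q)$. Let $Q_{\not\ge x}=\{y\in Q: x\not\le y\}$. We write $P+Q$ for the disjoint union and $P\times Q$ for the Cartesian product. The set $Q^\star$ of finite sequences carries Higman's order: $(x_i)\le(y_j)$ if $x_i\le y_{\varphi(i)}$ for all $i$, for some strictly increasing $\varphi$.

\begin{proposition}[de Jongh and Parikh~\cite{dJP}]\label{p:djp}
A quasi-order $Q$ is a wqo iff every $Q_{\not\ge x}$ is, and then $o(Q)=\sup_x(o(Q_{\not\ge x})+1)$. For wqos $P$ and $Q$, there is a reflection $o(Q)\to Q$, and we have $o(P+Q)=o(P)\oplus o(Q)$ and $o(P\times Q)=o(P)\otimes o(Q)$.
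\end{proposition}

\paragraph{Ordinals.}
The letter $\epsilon$ always denotes a countable epsilon number, that is, $\omega^\epsilon=\epsilon<\Omega$. Let $\Cl(\epsilon)$ be the closure of $\epsilon\cup\{\Omega\}$ under addition and $\xi\mapsto\omega^\xi$. An ordinal below $\varepsilon_{\Omega+1}$ lies in $\Cl(\epsilon)$ iff every countable epsilon number in its hereditary Cantor normal form is less than $\epsilon$. Hence $\Cl(\epsilon)\cap\Omega=\epsilon$, and $\Cl(\epsilon)$ is closed under ordinary and natural sums and products, left subtraction, and division with remainder by its powers of $\omega$.

Following Rathjen and Weiermann~\cite{RW}, for $\alpha<\varepsilon_{\Omega+1}$ we let $\vartheta(\alpha)$ be the least $\epsilon$ such that $\alpha\in\Cl(\epsilon)$ and $\vartheta(\beta)<\epsilon$ for all $\beta\in\Cl(\epsilon)$ with $\beta<\alpha$. It exists because each $\Cl(\epsilon)$ is countable. In particular,
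\begin{equation}\label{e:theta}
\beta<\alpha\ \text{ and }\ \beta\in\Cl(\vartheta(\alpha))\quad\Longrightarrow\quad\vartheta(\beta)<\vartheta(\alpha).
\end{equation}

\begin{lemma}\label{l:onto}
If $\alpha\in\Cl(\varepsilon_0)$, then every $\epsilon<\vartheta(\alpha)$ equals $\vartheta(\lambda)$ for some $\lambda<\alpha$.
\end{lemma}
\begin{proof}
As $\epsilon<\vartheta(\alpha)$, some $\lambda\in\Cl(\epsilon)$ satisfies $\lambda<\alpha$ and $\vartheta(\lambda)\ge\epsilon$. For the least such $\lambda$, the ordinal $\epsilon$ meets the conditions defining $\vartheta(\lambda)$.
\end{proof}

\begin{lemma}\label{l:sort}
Let $\mu_1\le\dots\le\mu_m$ be ordinals of the form $\omega^{\omega^x}$. To every $\rho<\bigotimes_i\mu_i$ one can assign ordinals $\sigma_i(\rho)<\mu_i$ with the following property: if $\sigma_i(\rho)\le\sigma_{\pi(i)}(\rho')$ for some permutation $\pi$ and all $i$, then $\rho\le\rho'$. If moreover all $\mu_i$ lie in $\Cl(\epsilon)$, then $\rho\in\Cl(\epsilon)$ iff all $\sigma_i(\rho)$ lie in $\Cl(\epsilon)$.
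\end{lemma}
\begin{proof}
We have $\bigotimes_i\mu_i=\mu_m\cdots\mu_1$. Division with remainder identifies the ordinals $\rho$ below this product with the tuples $(\rho_1,\dots,\rho_m)$, $\rho_i<\mu_i$, ordered lexicographically. Set $\sigma_i(\rho)=\rho_1+\dots+\rho_i$. These sequences are non-decreasing in $i$, so the hypothesis gives $\sigma_i(\rho)\le\sigma_i(\rho')$ for all $i$. Thus $\rho_i<\rho_i'$ at the first index where the tuples differ, if any. The last claim follows from the closure properties of $\Cl(\epsilon)$.
\end{proof}

\section{Small bonds and patterns}\label{s:patterns}

In a \emph{weighted graph} each edge $e$ has a positive integer weight $\wt(e)$, and the order of a bond is its total weight. A graph is \emph{unweighted} if all weights are~1.

A \emph{network} is a weighted graph $N$ with distinct terminals $s,t$ such that $N+st$, obtained by adding an edge $st$ of weight~1, is 2-connected. The other vertices are \emph{interior}. The \emph{mirror} $\overline N$ is obtained by exchanging $s$ and $t$. An \emph{$st$-bond} is a bond separating $s$ from $t$, and the \emph{width} of $N$ is the largest order of an $st$-bond. We write $N_1\cdots N_m$ for series composition; its width is the largest width of a factor. Every network is the series composition of its blocks.

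Let $K$ be a weighted graph with arbitrarily oriented edges. For each edge $e$, let $M_e$ be a connected graph with two terminals, possibly equal. We obtain $K[M_e]$ by replacing every edge $e$ with $M_e$, whose terminals are identified with the tail and the head of $e$. The $M_e$ are the \emph{parts}, and the root or terminals are those of $K$. Note that $K[M_e]/F=K[M_e/F]$. We call $K[M_e]$ an \emph{instance} of $K$ if every $M_e$ is a network of width at most $\wt(e)$.

The factor 2 in the next lemma is familiar from matroid theory (cf.~\cite{LO}).

\begin{lemma}\label{l:width}
\begin{enumerate}[(i)]
\item Let $N$ be a network of width $w$. Its weights are at most $w$, and at most $w-1$ if $N$ is 2-connected. A bond of $N+st$ that does not separate $s$ from $t$ has order at most $2w$.
\item An instance of a network is a network, and its width is no larger. An instance of a 2-connected graph $K$ is 2-connected, and the order of each of its bonds is at most the order of a bond of $K$ or twice a weight of~$K$.
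\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every edge lies on an $s$--$t$ path, hence in an $st$-bond. If $N$ is 2-connected, this bond has another edge. Now let $Z$ be a side of a bond of $N+st$, with $s,t\notin Z$. Some $s$--$t$ path meets $Z$, so $N-Z$ has disjoint paths from $s$ and $t$ to neighbours of $Z$. Extend them to a partition of $V(N)\setminus Z$ into connected sets $S$ and $T$. Each of $S$, $T$ is a side of an $st$-bond, and these two bonds contain all edges leaving $Z$.

(ii) Replacing an edge with a network preserves 2-connectivity. Consider a bond of $K[M_e]$. If one side avoids $V(K)$, it lies in the interior of a part and (i) applies. Otherwise it induces a bond of $K$. It then consists of an $st$-bond of $M_e$ for each edge $e$ of this induced bond.
\end{proof}

Consequently the relation ``is a contraction of an instance of'' is transitive. We denote it by $\preceq$.

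\begin{lemma}\label{l:parts}
Let $H$ and $K$ be 2-connected networks, and suppose that $H=K[M_e]/F$ for an instance $K[M_e]$. Then every $M_e/F$ is a single vertex or a network of width at most $\wt(e)$. In particular, $H\preceq K$ is decidable.
\end{lemma}
\begin{proof}
Suppose that $M=M_e/F$ has an edge. Some other part also keeps an edge, since otherwise the connectivity of $K-e$ would make the terminals of $H$ coincide. As $H$ is 2-connected, the terminals of $M$ are therefore distinct in $H$. A cutvertex of $M+st$ would be one of $H$, so $M$ is a network. Its $st$-bonds are $st$-bonds of $M_e$. Only finitely many choices of such parts have $|E(H)|$ edges in total, whence decidability.
\end{proof}

\begin{definition}
For $2\le w<k$, let $\F(w,k)$ be the set of 2-connected networks $K$ of width exactly $w$, with weights at most $k/2$, such that $K+st$ has no bond of order more than $k$. Its members, taken up to isomorphism, are \emph{patterns}. A pattern $K$ is \emph{maximal} if every $K'\in\F(w,k)$ with $K\preceq K'$ satisfies $K'\preceq K$ and $|E(K')|\ge|E(K)|$.

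For $w\geq 2$, let $\B_w$ be the set of maximal patterns of $\F(w,2w)$. For a network $K$, let $\widehat K$ be the rooted weighted graph obtained by joining a new root to $s$ and $t$ by edges of weight~1, and forgetting the terminals. For $k\ge3$, let $\C_k$ be the set of isomorphism types of $\widehat K$, for $K$ maximal in $\F(k-1,k)$. The only member of $\C_2$ is a root with one loop of weight~1.
\end{definition}

By Lemma~\ref{l:width}, $\F(w,2w)$ consists of all 2-connected networks of width $w$, and the unweighted instances of members of $\C_k$ have bonds of order at most $k$.

To show that $\B_w$ and $\C_k$ are finite we use the following result.

\begin{proposition}[{\cite[Lemma~3]{KRT}}]\label{p:krt}
If $C$ is a largest bond of a 2-connected unweighted graph $G$, then no component of $G-C$ has a bond of order $|C|$.
\end{proposition}

These components have no larger bond either, since a bond of a connected subgraph extends to a bond of $G$. A \emph{string of length $m$} in $G$ is a proper subgraph $N_1\cdots N_m$, where the $N_i$ are networks, whose interior vertices are incident with no other edge of $G$.

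\begin{lemma}\label{l:string}
There is a computable function $f$ such that every 2-connected graph in $\G_{1,k}$ with more than $f(k,m)$ edges has a string of length $m$.
\end{lemma}
\begin{proof}
We use induction on $k$; there is no such graph for $k\le1$. Let $C$ be a largest bond of $G$ and $D$ a component of $G-C$ with the most edges. By Proposition~\ref{p:krt}, $D\in\G_{1,k-1}$. Let $Z$ be the set of the at most $k$ vertices of $D$ incident with $C$. For each cutvertex $z$ of $D$, every component of $D-z$ meets $Z$, because $G$ is 2-connected. So the block tree of $D$ has at most $k$ leaves, and each block of $D$ has at most $k$ vertices incident with other edges of $G$.

Suppose that a 2-connected block of $D$ has more than $f(k-1,(2k+1)m)$ edges. It has a string of length $(2k+1)m$, and these $k$ vertices touch at most $2k$ of its factors. Then $m$ consecutive untouched factors form a string in $G$.

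Otherwise, if $G$ is large enough in terms of $k$ and $m$, then $D$ has many blocks. Delete from the block tree the nodes of degree other than 2 and the blocks meeting $Z$. Both the number of deleted nodes and the number of remaining paths are bounded in terms of $k$. One of these paths contains $m$ consecutive blocks, and they form a string.
\end{proof}

\begin{lemma}\label{l:finite}
The maximal patterns of $\F(w,k)$ form a finite set, computable from $w$ and $k$. Every pattern $K$ satisfies $K\preceq K'$ for some maximal $K'$.
\end{lemma}
\begin{proof}
Suppose that $K$ has at least $f(k,6)$ edges. Then $K+st$ has a string of length 6. The union of $st$-bonds of two of its factors is a bond of $K+st$, so at most one factor has width more than $k/2$. At most one factor contains the added edge. Hence two consecutive factors form a network $N\subseteq K$ of width at most $k/2$, whose interior avoids the terminals of $K$.

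Let $K_1$ be obtained by replacing $N$ with one edge whose weight is the width of $N$. Then $K$ is an instance of $K_1$, so $K_1$ is 2-connected and has width at least $w$. Also, $K_1$ arises from $K$ by contracting both sides of a widest $st$-bond of $N$ and merging its edges. Therefore $K_1\in\F(w,k)$, and it has fewer edges than $K$.

It follows that every pattern lies below one with fewer than $f(k,6)$ edges and no more edges than itself. There are finitely many such small patterns, and maximality can be tested among them by Lemma~\ref{l:parts}. For the last claim, take a pattern with the fewest edges in a $\preceq$-maximal equivalence class above $K$.
\end{proof}

\begin{lemma}\label{l:maximal}
Let $K,K'$ be maximal in $\F(w,k)$. Suppose that $K=K'[M_e]$, where each $M_e$ is a single vertex or a network of width at most $\wt(e)$. Then each $M_e$ is a single edge of weight $\wt(e)$.
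\end{lemma}
\begin{proof}
We have $K\preceq K'$, and so $K'\preceq K$. Let $K_1$ be obtained from $K'$ by contracting the edges $e$ for which $M_e$ is a vertex. Then $K$ is an instance of $K_1$. The graph $K_1$ is bridgeless and has distinct terminals. It has no loop or cutvertex, since $K$ is 2-connected. Its width is at least $w$ by Lemma~\ref{l:width}, and it is a contraction of $K'$, so $K_1\in\F(w,k)$. By maximality,
\[|E(K')|\ge|E(K_1)|\ge|E(K)|\ge|E(K')|.\]
Thus $K_1=K'$ and every $M_e$ is a single edge, of weight at most $\wt(e)$. By symmetry $K$ and $K'$ have the same total weight, so equality holds.
\end{proof}

\begin{lemma}\label{l:cover}
Let $w,k\geq2$. Every unweighted 2-connected network $N$ of width at most $w$ satisfies $N\preceq K$ for some $K\in\B_w$. Every 2-connected $B\in\R_k$ satisfies $B\preceq K$ for some $K\in\C_k$.
\end{lemma}
\begin{proof}
Raise the weight of an edge of $N$ until the width is $w$, and apply Lemma~\ref{l:finite}. This proves the first claim. For $k=2$ the graph $B$ is a cycle, so assume $k\ge3$.

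Let $e$ be an edge of $B$ at the root. Regard $N=B-e$ as a network whose terminals are the ends of $e$; its width $c$ is at most $k-1$. Let $N^+=\theta_1N\theta_1$, and let $B'$ be obtained from $N^+$ by identifying its terminals into a root. Then $B'$ is a subdivision of $B$ and $B\lmc B'$. By Lemma~\ref{l:finite}, it suffices to find $K_0\in\F(k-1,k)$ with $B'\preceq\widehat{K_0}$.

If $c=k-1$, let $K_0$ be a block of $N$ of width $c$. The union of $st$-bonds of two blocks of $N$ is a bond of $B$, so all other blocks are single edges. Hence $K_0+st$ is a contraction of $B$, and $B'$ is an instance of $\widehat{K_0}$.

If $c<k-1$, let $K_0$ be $N^+$ with $k-1-c$ new edges between its terminals. It has width $k-1$, and the bonds of $K_0+st$ that do not separate the terminals are bonds of $B'$. So $K_0\in\F(k-1,k)$, and $\widehat{K_0}$ contracts to $B'$.
\end{proof}

The network with two parallel edges of weights $w-1$ and $1$ lies in $\F(w,2w)$. For $k\geq 3$ and $h=\lfloor k/2\rfloor$, the one with weights $h$ and $k-1-h$ lies in $\F(k-1,k)$. By Lemma~\ref{l:width}, the largest weight does not decrease along $\preceq$. Therefore
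\begin{equation}\label{e:weights}
\nu_{w-1}\le\alpha_w<\nu_w\quad\text{and}\quad\nu_{\lfloor k/2\rfloor}\le\beta_k\qquad(w,k\ge2).
\end{equation}
All these ordinals lie in $\Cl(\varepsilon_0)$.

\section{The upper bound}\label{s:upper}

We first bound the order type of recursively generated quasi-orders. The method is that of Van der Meeren, Rathjen and Weiermann~\cite{MRW}, who prove bounds of this kind for several families of constructors. We prove the version that we need.

A \emph{type} is a finite sum of monomials, and a \emph{monomial} is a finite product of atoms. An \emph{atom} is the symbol $X$, a countable wqo (a \emph{constant}), or $A^\star$ for a type $A$. Empty sums and products are allowed, the latter being written 1. Products of types are expanded by distributivity. Substituting a quasi-order $Y$ for $X$ gives a quasi-order $A(Y)$. The \emph{entries} of $a\in A(Y)$ are the elements of $Y$ that it has in the places of $X$.

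Let $\alpha^\star=\omega^{\omega^{\alpha+1}}$ if $\alpha$ is an epsilon number (possibly $\Omega$) plus a natural number, and $\alpha^\star=\omega^{\omega^\alpha}$ otherwise. This function is strictly increasing, $\alpha<\alpha^\star$, and $\alpha^\star$ is closed under $\oplus$ and $\otimes$. Define $|A|$ by
\[
|X|=\Omega,\qquad |P|=\omega^{o(P)}\ \text{ for a constant }P,\qquad|A^\star|=|A|^\star,
\]
evaluating sums by $\oplus$ and products by $\otimes$. The value of a monomial is a power of $\omega$. Moreover $|A|\in\Cl(\epsilon)$ iff every constant $P$ in $A$ has $o(P)<\epsilon$.

\begin{lemma}\label{l:residual}
Let $Y$ be a countable quasi-order, $|A|\in\Cl(\epsilon)$ and $a\in A(Y)$. Suppose that $Y_{\not\ge y}$ is a wqo with $o(Y_{\not\ge y})<\epsilon$ for every entry $y$ of $a$. Then there are a type $A'$ with $|A'|<|A|$ and $|A'|\in\Cl(\epsilon)$, and a reflection $r\colon A(Y)_{\not\ge a}\to A'(Y)$ such that every entry of $r(b)$ is an entry of $b$.
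\end{lemma}
\begin{proof}
We use induction on the construction of $A$. All constants introduced will have order type less than $\epsilon$. If $A$ is $X$ or a constant $P$, let $A'$ be the constant $Y_{\not\ge a}$ or $P_{\not\ge a}$, respectively. If $A$ is a sum, apply the induction hypothesis to the summand containing $a$ and keep the others.

Let $A=\prod_iC_i$ be a monomial and $a=(a_i)$, and let $C_i'$ be given by induction for $a_i$. A tuple $b\not\ge a$ has $b_i\not\ge a_i$ for some $i$. So we can take $A'=\sum_i\bigl(C_i'\times\prod_{j\ne i}C_j\bigr)$. Each summand has value less than $|A|$, which is a power of $\omega$, so $|A'|<|A|$.

Finally let $A=B^\star$ and $a=(a_1,\dots,a_m)$, and let $B_i$ be given by induction for $a_i$. Trying to embed $a$ greedily in a sequence $b\not\ge a$ factorizes $b$ as $u_1c_1u_2\cdots c_{j-1}u_j$. Here $j\le m$, the $c_i$ are single terms, and no term of $u_i$ is above $a_i$. This gives a reflection into
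\[
A'=\sum_{j=1}^m B_1^\star\times B\times B_2^\star\times\dots\times B\times B_j^\star .
\]
Every factor has value less than $|B|^\star$, hence $|A'|<|B|^\star$.
\end{proof}

We say that $Y$ is \emph{generated} by $A$ if there is a reflection $d\colon Y\to A(Y)$ such that the relation ``$x$ is an entry of $d(y)$'' is well-founded and implies $x\le y$.

\begin{lemma}\label{l:generated}
A countable quasi-order $Y$ generated by $A$ is a wqo, and $o(Y)\le\vartheta(|A|)$.
\end{lemma}
\begin{proof}
We use induction on $|A|$. Let $\epsilon=\vartheta(|A|)$. By Proposition~\ref{p:djp}, it suffices to show that $L=Y_{\not\ge y}$ is a wqo with $o(L)<\epsilon$, for every $y$. By a side induction we may assume this for the entries of $d(y)$. Apply Lemma~\ref{l:residual} to $a=d(y)$. If $z\in L$, then $d(z)\not\ge a$ and all entries of $d(z)$ lie in $L$. So $r\circ d$ shows that $L$ is generated by $A'$. Therefore $L$ is a wqo and $o(L)\le\vartheta(|A'|)<\epsilon$, by~\eqref{e:theta}.
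\end{proof}

\begin{lemma}\label{l:upper}
For $k\ge2$, the class $\R_k$ is a wqo and $o(\R_k)\le\gamma_k$.
\end{lemma}
\begin{proof}
Define the types $T_1=X^\star$ and
\[
T_w=\Bigl(1+\sum_{K\in\B_w}\prod_{e\in E(K)}T_{\wt(e)}\Bigr)^\star,\qquad
A=X+\sum_{K\in\C_k}\prod_{e\in E(K)}T_{\wt(e)} .
\]
Then $|T_w|=\nu_w$ and $|A|=\beta_k+\Omega$. We show that $A$ generates $\R_k$.

To each $a\in T_w(\R_k)$ we associate a connected graph $[a]$ with two terminals, possibly equal. The empty sequence gives a single vertex. For $w=1$, the sequence $(x_1,\dots,x_m)$ gives a path on $m$ vertices from $s$ to $t$, with $x_i$ attached at the $i$th vertex. For $w\ge2$, a sequence gives the series composition of the graphs given by its terms. Here the element of 1 gives a single edge, and a tuple $(a_e)$ in the summand of $K$ gives $K[[a_e]]$.

An element of $A(\R_k)$ gives a rooted graph. An element $x$ of the summand $X$ gives an edge at the root, with $x$ attached at its other end. A tuple $(a_e)$ in the summand of $K$ gives $K[[a_e]]$ with its loops deleted.

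In all cases, $a\le b$ implies that $[a]$ is a contraction of $[b]$. This follows by induction on $w$: the graphs given by unmatched terms are contracted to single vertices, and for $w=1$ the path is contracted along subpaths that each contain one matched position.

Call a contraction of an unweighted network of width at most $w$ a \emph{$w$-graph}. We claim that a $w$-graph with a member of $\R_k$ attached at each vertex is $[a]$ for some $a\in T_w(\R_k)$ whose entries are attached graphs or $K_1$. For $w=1$ this is clear, since 1-graphs are paths. For $w\ge2$, Lemma~\ref{l:cover} shows that a $w$-graph is a series composition of single edges and of graphs $K[M_e]$, where $K\in\B_w$ and each $M_e$ is a $\wt(e)$-graph. We may insert further factors $K[M_e]$ in which all parts are single vertices. So we can assume that every vertex comes from some part. Assign each attached graph to one such part and apply induction. This proves the claim.

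We now choose, for every $G\in\R_k$, an element $d(G)\in A(\R_k)$ with $[d(G)]=G$, whose entries are proper contractions of $G$.
\begin{itemize}
\item If $G=K_1$, take a tuple of empty sequences.
\item If the root has degree 1, use the summand $X$.
\item If the root lies in a 2-connected block $B$, then $G$ is $B$ with smaller graphs attached. By Lemma~\ref{l:cover}, $B=K[M_e]$ where $K\in\C_k$ and each $M_e$ is a $\wt(e)$-graph, so the claim applies.
\item Otherwise $G$ consists of two smaller graphs sharing only the root. Take any $K\in\C_k$. Let one part be a single edge with these graphs attached at its ends, and let all other parts be single vertices. The edge becomes a loop and is deleted, leaving $G$.
\end{itemize}
The map $d$ is a reflection, so Lemma~\ref{l:generated} applies.
\end{proof}

\section{The lower bound}\label{s:lower}

The main difficulty is that a contraction can split one block into many, so it need not respect the recursive structure used above. We show that it does respect it on suitably padded instances of maximal patterns.

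Fix $k\ge2$, let $h=\lfloor k/2\rfloor$, and let $\K$ denote any one of $\B_2,\dots,\B_h,\C_k$. Fix $n\ge4$ such that no member of these sets has more than $n$ vertices. The \emph{rope} $P_w$ is the series composition of $n$ copies of $\theta_w$. A \emph{padded instance} of $K$ is an unweighted instance whose parts have the form $P_{\wt(e)}C_eP_{\wt(e)}$. The networks $C_e$ are its \emph{cores}.

\begin{lemma}\label{l:rigid}
Let $K,K'\in\K$ and let $G=K'[M_e]$ be an unweighted instance. Suppose that $H=G/F$ is a padded instance of $K$ with cores $C_e$. Then no branch set contains two vertices of $K'$, and there is an isomorphism $\pi\colon K\to K'$ with the following property. Each $C_e$ is a contraction of $M_{\pi(e)}$ or of its mirror, in which the interior vertices of $C_e$ have the same branch sets as in $H$.
\end{lemma}
\begin{proof}
For $\K=\C_2$ both graphs are cycles and the statement is clear.

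\smallskip
\noindent\emph{First case:} $K$ and $K'$ are networks. We only use that they are maximal in the same $\F(w,k')$ and have at most $n$ vertices. Call a vertex of $H$ \emph{special} if its branch set meets $V(K')$. All edges at a non-special vertex lie in one part of $G$. A rope has $n+1$ vertices, so one of its blocks lies in a single part; call such a block \emph{pure}.

For each $e\in E(K)$ choose a pure block $b_e$ in one of the two ropes of $e$, and contract all other edges of $H$. We get $K$ with each edge $e$ replaced by $\wt(e)$ parallel edges. By Lemma~\ref{l:parts}, each part has become a vertex or a network. Merging each $b_e$ into one edge of weight $\wt(e)$ does not change the widths of the parts. Lemma~\ref{l:maximal} now shows that the vertices of $K'$ have remained distinct. It also shows that the map $\pi$, defined by $b_e\subseteq E(M_{\pi(e)})$, is an isomorphism.

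The map $\pi$ is a bijection for every choice of pure blocks. So changing the choice for one edge $e$ does not change $\pi(e)$. Hence both ropes of $e$ have a pure block in $M_{\pi(e)}$. These two blocks form an edge cut of $H$ separating $C_e$ from every $b_f$ with $f\ne e$. The surviving edges of $M_{\pi(f)}$ form a connected subgraph of $H$ that contains $b_f$ and avoids this cut, so they avoid $C_e$. Thus all edges of $C_e$ lie in $M_{\pi(e)}$.

Contract all edges of $H$ except those of $C_e$ and of the $b_f$ with $f\ne e$. This does not affect the interior vertices of $C_e$. By Lemma~\ref{l:parts}, the part $M_{\pi(e)}$ becomes a network with edge set $E(C_e)$. Its terminals are the two vertices it shares with the other edges, that is, the terminals of $C_e$.

\smallskip
\noindent\emph{Second case:} $\K=\C_k$ with $k\ge3$. Write $K=\widehat J$ and $K'=\widehat{J'}$. Then $H=P\cup Q$, where $Q$ is a padded instance of $J$ and $P$ is a path through the root joining the terminals of $Q$. Similarly $G=P'\cup Q'$, where $Q'$ is an instance of $J'$. So $Q$ has width $k-1$, and $Q'$ is 2-connected of width at most $k-1$.

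We first show that $E(P')\not\subseteq F$. Let $R$ be the branch set of the root of $H$. A widest $st$-bond of $Q$ gives a partition of $V(G)\setminus R$ into connected sets $U,V$ with $k-1$ edges between them. Exactly two edges leave $R$, say $xu$ and $yv$, with $u\in U$ and $v\in V$.

Suppose that $E(P')\subseteq F$, so $V(P')\subseteq R$. Let $R_0=R\cap V(Q')$. As $Q'$ is bridgeless and only two of its edges leave $R_0$, the graph $Q'[R_0]$ is connected. A cycle of $G$ through $xu$ and an edge of $P'$ contains $yv$ and all of $P'$. It yields disjoint paths in $Q'[R_0]$ from the terminals of $Q'$ to $x$ and $y$. Extend them to the sides $R_1\ni x$ and $R_2\ni y$ of a bond of $Q'[R_0]$. Then $R_1\cup U$ and $R_2\cup V$ are the sides of an $st$-bond of $Q'$ with at least $k$ edges, a contradiction.

So an edge of $P'$ survives. An edge of $Q'$ survives too, since $H$ is not a cycle. As $H$ is 2-connected, $P'/F$ is a path that meets $Q'/F$ in its two distinct ends. These ends have degree at least 3 in $H$, because $Q'/F$ is bridgeless. The root has degree 2, so $P'/F$ is the maximal path through the root whose internal vertices have degree 2. This path is $P$. After replacing $J'$ by its mirror if necessary, we get $Q=Q'/F$, and each half of $P$ is a contraction of the corresponding half of $P'$. The first case, applied to $Q$ and $Q'$, completes the proof.
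\end{proof}

\begin{lemma}\label{l:split}
Let $G$ be an unweighted instance of $K'\in\K$. At most one block of $G/F$ becomes a padded instance of a member of $\K$ when all edges outside it are contracted.
\end{lemma}
\begin{proof}
This is clear for $\K=\C_2$. Otherwise, suppose that $B_1$ and $B_2$ are two such blocks. Contracting all edges outside $B_1$ turns $B_2$ into one vertex. By Lemma~\ref{l:rigid}, at most one vertex of $B_2$ therefore has a branch set meeting $V(K')$. As $B_2$ is 2-connected, all its edges lie in one part of $G$. But Lemma~\ref{l:rigid}, applied to $B_2$, shows that $B_2$ has an edge in every part.
\end{proof}

In a \emph{labeled graph}, some vertices other than the root or terminals carry a countable ordinal. For labeled graphs, $H\lmc G$ further requires that the branch set of each labeled vertex contains a vertex with at least as large a label. A family $(G(\xi))_{\xi<\alpha}$ of labeled graphs is \emph{faithful} if, for all $\xi$ and $\epsilon$, the labels of $G(\xi)$ are all less than $\epsilon$ iff $\xi\in\Cl(\epsilon)$.

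\begin{lemma}\label{l:code}
\begin{enumerate}[(i)]
\item For $1\le w\le h$ there is a faithful family $(C_w(\xi))_{\xi<\nu_w}$ of unweighted networks of width at most $w$ such that $C_w(\xi)\lmc P_wC_w(\eta)P_w$ implies $\xi\le\eta$. Each $C_w(\xi)$ has at least two edges and is isomorphic to its mirror as a labeled network.
\item There is a faithful family $(D(\lambda))$ of padded instances of members of $\K$, indexed by $\lambda<\bigoplus_{K\in\K}\nu(K)$, such that $D(\lambda)\lmc D(\lambda')$ implies $\lambda\le\lambda'$. All their cores have at least two edges.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both statements by a simultaneous induction. We use the following observation. Let $\bar u$ be the reverse of a sequence $u$. In an embedding of $u\bar u$ into $v\bar v$, either $u$ is mapped into $v$ or $\bar u$ is mapped into $\bar v$.

\smallskip
\noindent\emph{Proof of (i) for $w=1$.} Write $\xi=\Omega^m\xi_m+\dots+\Omega\xi_1+\xi_0$ with countable $\xi_i$ and $m$ minimal. Let $C_1(\xi)$ be the path whose interior vertices are labeled $\xi_m,\dots,\xi_0,\xi_0,\dots,\xi_m$. This family is faithful. If $C_1(\xi)\lmc P_1C_1(\eta)P_1$, then by the observation the digit sequence of $\xi$ embeds in that of $\eta$. It is thus shorter, or termwise at most as large. Either way $\xi\le\eta$.

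\smallskip
\noindent\emph{Proof of (ii), given (i) for the weights occurring in $\K$.} List $\K$ as $K_1,K_2,\dots$ so that the ordinals $\nu(K_j)$, which are powers of $\omega$, are non-increasing. Each $\lambda$ can be written uniquely as $\nu(K_1)+\dots+\nu(K_{j-1})+\rho$ with $\rho<\nu(K_j)$. List the edges $e_1,\dots,e_m$ of $K_j$ by non-decreasing weight. By~\eqref{e:weights}, Lemma~\ref{l:sort} applies with $\mu_i=\nu_{\wt(e_i)}$. Let $D(\lambda)$ be the padded instance of $K_j$ with cores $C_{\wt(e_i)}(\sigma_i(\rho))$. This family is faithful.

Suppose that $D(\lambda)\lmc D(\lambda')$. By Lemma~\ref{l:rigid}, $\lambda$ and $\lambda'$ have the same index $j$. By the same lemma and (i), there is a permutation $\pi$ with $\sigma_i(\rho)\le\sigma_{\pi(i)}(\rho')$ for all $i$. Lemma~\ref{l:sort} gives $\lambda\le\lambda'$.

\smallskip
\noindent\emph{Proof of (i) for $w\ge2$, given (ii) for $\B_w$.} We first encode each $\xi<\nu_w$ by a non-empty sequence $W(\xi)$ of ordinals at most $\alpha_w$, as in the classical lower bound for Higman's Lemma~\cite{dJP,Sch}. If $\xi$ is finite, $W(\xi)$ consists of $\xi+1$ zeros. Otherwise let $\lambda$ be largest with $\mu:=\omega^{\omega^\lambda}\le\xi$. Write $\xi=\mu^m\xi_m+\dots+\mu\xi_1+\xi_0$ with $m\ge1$, $\xi_m\ne0$ and all $\xi_i<\mu$. Set
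\[
W(\xi)=W(\xi_m)\,(1+\lambda)\,W(\xi_{m-1})\,(1+\lambda)\cdots(1+\lambda)\,W(\xi_0).
\]
All terms of the $W(\xi_i)$ are less than $1+\lambda$. By induction, $\xi\in\Cl(\epsilon)$ iff all terms of $W(\xi)$ lie in $\Cl(\epsilon)$.

The map $W$ is a reflection. Indeed, let $W(\xi)\le W(\eta)$. If $W(\eta)$ has a larger maximum, or the same maximum occurring more often, then $\xi<\eta$. Otherwise the embedding matches the occurrences of the maximum. Then either $\xi=\eta$ is finite, or $W(\xi_i)\le W(\eta_i)$ for all $i$ and induction applies.

Extend the family of (ii) by letting $D(\alpha_w)$ be a single unlabeled edge. Let $N$ be the series composition of the $D(\ell)$, as $\ell$ runs through $W(\xi)$, and let $C_w(\xi)=N\overline N$. This family is faithful.

Suppose that $C_w(\xi)\lmc P_wC_w(\eta)P_w$. Each block on the right is contracted to a vertex or to a series composition of consecutive blocks on the left. Single edges on the left come from single edges, and 2-connected blocks come from 2-connected blocks. No block on the left comes from a rope, because $\theta_w$ is not a block of $C_w(\xi)$. The set $\B_w$ is closed under mirrors, so by Lemma~\ref{l:split} no two blocks on the left come from the same block. Hence the blocks of $C_w(\xi)$ are labeled contractions of distinct blocks of $C_w(\eta)$, in the same order. The observation and (ii) give $W(\xi)\le W(\eta)$, so $\xi\le\eta$.
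\end{proof}

We now replace labels by graphs, recursively. This is the usual way of embedding collapsing functions in trees~\cite{RW,MRW,Fr}.

\begin{lemma}\label{l:lower}
For $k\geq 2$ there is a reflection $g\colon\gamma_k\to\R_k$ such that deleting the root of any $g(\xi)$ leaves a non-empty connected graph.
\end{lemma}
\begin{proof}
Let $D$ be the family of Lemma~\ref{l:code} for $\C_k$. Among all padded instances of members of $\C_k$, let $Z$ be one with the fewest edges. It has fewer edges than every $D(\lambda)$. Fix three consecutive interior vertices of a rope $P_1$ in $Z$. For $\xi<\gamma_k$ we define a labeled rooted graph $B(\xi)$.
\begin{itemize}
\item $B(0)$ is $Z$, without labels.
\item If $\xi>0$ is not an epsilon number, write $\xi=\omega^{\xi_1}+\xi_2$, where $\omega^{\xi_1}$ is the first term of the Cantor normal form. Then $B(\xi)$ is $Z$, with the three vertices labeled $\xi_1,\xi_2,\xi_1$.
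\item If $\xi$ is an epsilon number, use Lemma~\ref{l:onto} to fix $\lambda<\beta_k+\Omega$ with $\xi=\vartheta(\lambda)$. If $\lambda<\beta_k$, then $B(\xi)=D(\lambda)$. If $\lambda=\beta_k+\zeta$, then $B(\xi)$ is a single edge whose non-root end is labeled $\zeta$.
\end{itemize}
In the last case the labels are all less than $\epsilon$ iff $\lambda\in\Cl(\epsilon)$. So in every case the labels of $B(\xi)$ are less than $\xi$. Let $g(\xi)$ be obtained from $B(\xi)$ by attaching $g(\zeta)$ at each vertex labeled $\zeta$. Then $g(\xi)\in\R_k$, and it stays connected when its root is deleted.

Suppose that $g(\xi)=g(\eta)/F$. We prove $\xi\le\eta$ by induction on $\eta$. The edges of $B(\xi)$ lie in one block of $g(\eta)$.

Suppose first that this block is in a graph $g(\zeta)$ attached at a vertex $u$ of $B(\eta)$. The branch set of the root meets this block, so it contains $u$. The union of the other branch sets is connected and meets this block, so it lies in $g(\zeta)-u$. Thus $g(\xi)\lmc g(\zeta)$, and $\xi\le\zeta<\eta$.

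We may therefore assume that $B(\xi)$ is a block of $B(\eta)/F$. Suppose that it is not the only one. Then $B(\eta)$ is a padded instance, and $B(\eta)/F$ is bridgeless. Each block of $B(\eta)/F$ is a block of $g(\xi)$, so it becomes a padded instance when the others are contracted. This contradicts Lemma~\ref{l:split}. Hence $B(\eta)/F=B(\xi)$.

Let $v$ be a vertex of $B(\xi)$ labeled $\zeta$. The copy of $g(\zeta)$ at $v$ is the union of contractions of the graphs attached in the branch set of $v$, and these meet only at $v$. As $g(\zeta)-v$ is connected, it is a contraction of just one of them, say $g(\zeta')$. By induction $\zeta\le\zeta'$. So $B(\xi)\lmc B(\eta)$ as labeled graphs. In particular, all labels of $B(\xi)$ are less than $\eta$. We may assume $\xi>0$, and three cases remain.
\begin{itemize}
\item $\eta$ is not an epsilon number. Then $B(\xi)$ is bridgeless and has at most $|E(Z)|$ edges. So $\xi$ is not an epsilon number either, and the contraction is an automorphism of $Z$. It permutes the three labeled vertices, and so fixes the middle one. Thus $\xi_1\le\eta_1$ and $\xi_2\le\eta_2$, whence $\xi\le\eta$.
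\item $\eta$ is an epsilon number and $\xi$ is not. Then $\xi_1,\xi_2<\eta$ gives $\xi<\eta$.
\item $\xi=\vartheta(\lambda)$ and $\eta=\vartheta(\lambda')$. Then $B(\xi)$ is a single edge iff $B(\eta)$ is. Comparing the labels, or using Lemma~\ref{l:code}, we get $\lambda\le\lambda'$. Also $\lambda\in\Cl(\eta)$, so $\xi\le\eta$ by~\eqref{e:theta}.\qedhere
\end{itemize}
\end{proof}

It remains to remove the root and to allow several components.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The class $\G_{p,0}$ is an antichain of size $p$, so assume $k\ge1$.

We first check that Lemmas~\ref{l:upper} and~\ref{l:lower} also hold for $k=1$, where $\R_1$ is the class of rooted trees. Ordered binary trees under homeomorphic embedding form a wqo of maximal order type $\varepsilon_0$ (de Jongh; see~\cite{Sch,MRW}). Map the one-leaf tree to $K_1$. If the two subtrees of a binary tree are mapped to $x$ and $y$, map it to $y$ with the root of $x$ joined to the root of $y$ by a new edge. This map is monotone and onto $\R_1$, so $o(\R_1)\le\varepsilon_0$. Conversely, let $\rho(T)=\bigoplus_i\omega^{\rho(T_i)}$, where the $T_i$ are the subtrees at the children of the root. The map $\rho$ is onto $\varepsilon_0$. It is monotone under contraction because $\alpha\le\omega^\alpha$. So we can take for $g(\xi)$ a tree with $\rho(g(\xi))=\omega^\xi$, whose root has one child.

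Forgetting the root maps $\R_k$ monotonically onto $\G_{1,k}$. Hence $\G_{1,k}$ is a wqo and $o(\G_{1,k})\le\gamma_k$. For the converse, fix $\delta<\gamma_k$. For $\xi<\delta$, let $G(\xi)$ be the unrooted graph obtained from $g(\xi)$ and three copies of $g(\delta)$ by identifying their roots into a vertex $r_\xi$. We call these four graphs its \emph{arms}.

Suppose that $G(\xi)=G(\eta)/F$ with $\xi,\eta<\delta$, and let $v$ be the vertex whose branch set contains $r_\eta$. Each component of $G(\xi)-v$, together with $v$ as root, is a contraction of one arm of $G(\eta)$. If $v\ne r_\xi$, one component contains two full copies of $g(\delta)$. Then an arm contracts to two copies of $g(\delta)$ glued at their roots. This is impossible: $g(\delta)$ has too few edges, and $g(\delta)\not\lmc g(\eta)$. So $v=r_\xi$. The three copies of $g(\delta)$ cannot come from $g(\eta)$, so they use all edges of the other arms. Hence $g(\xi)\lmc g(\eta)$ and $\xi\le\eta$. Thus $o(\G_{1,k})\ge\delta$ for all $\delta<\gamma_k$, and $o(\G_{1,k})=\gamma_k$ since $\gamma_k$ is a limit.

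Let $\mathcal H_q$ be the class of graphs with exactly $q$ components, all in $\G_{1,k}$. Listing the components is a reflection into $(\G_{1,k})^q$. Since $\gamma_k$ is an epsilon number, Proposition~\ref{p:djp} shows that $\mathcal H_q$ is a wqo with $o(\mathcal H_q)\le\gamma_k^q$. Conversely, take a reflection $j\colon\gamma_k\to\G_{1,k}$ and apply Lemma~\ref{l:sort} with all $\mu_i=\gamma_k$. Sending $\rho<\gamma_k^q$ to the disjoint union of the $j(\sigma_i(\rho))$ is a reflection into $\mathcal H_q$. Hence $o(\mathcal H_q)=\gamma_k^q$. Contraction preserves the number of components, so $\G_{p,k}=\mathcal H_1+\dots+\mathcal H_p$, and Proposition~\ref{p:djp} gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:values}]
(i) We have $\beta_2=\nu_1$. A 2-connected network of width 2 has unit weights and a cycle through its terminals. If this cycle had an ear, we could cut it into two arcs separating both the terminals and the ends of the ear. This would give an $st$-bond of order at least 3. So $\F(2,3)$ consists of cycles, and its only maximal pattern is $\theta_2$. As $\widehat{\theta_2}$ has four edges, $\beta_3=\Omega^{\omega\cdot4}$.

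(ii) Let $\Lambda_w=\Omega_{2w-1}[\omega]$ and $\Lambda'_w=\Omega_{2w-1}[\omega^2]$. Then $\Lambda_{w+1}=\omega^{\omega^{\Lambda_w}}$, and likewise for $\Lambda'_{w+1}$. Each $\Lambda'_w$ is closed under $\oplus$ and $\otimes$. By induction and~\eqref{e:weights} we get $\Lambda_w\le\nu_w<\Lambda'_w$, and so $\Lambda_h<\beta_k+\Omega<\Lambda'_h$. These ordinals lie in $\Cl(\varepsilon_0)$. The claim follows from~\eqref{e:theta}, since $\vartheta(\Lambda'_h)$ is an epsilon number.

(iii) Each $\G_{p,k}$ is contraction-closed, and every contraction-closed wqo class lies in one of them~\cite{KRT}. Apply (ii).
\end{proof}

\section{On antichains}\label{s:anti}

The \emph{height} $\mathrm{ht}(Q)$ of a wqo is the rank of its tree of non-empty strictly decreasing sequences. We use two known facts.

\begin{proposition}[see \cite{KT,DSS}]\label{p:kt}
For wqos $P$ and $Q$, we have $\ar(Q)\le o(Q)\le\mathrm{ht}(Q)\otimes\ar(Q)$ and $\ar(P+Q)=\ar(P)\oplus\ar(Q)$.
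\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:anti}]
For $k=0$ both sides equal $p$. Let $k\ge1$ and let $\mathcal H_q$ be as in the proof of Theorem~\ref{t:main}. A graph has finitely many contractions, so $\mathrm{ht}(\mathcal H_q)\le\omega$. We have $o(\mathcal H_q)=\omega^{\gamma_k\cdot q}$, and the exponent is a limit ordinal. Therefore $\omega\otimes\alpha<o(\mathcal H_q)$ whenever $\alpha<o(\mathcal H_q)$. Proposition~\ref{p:kt} gives $\ar(\mathcal H_q)=\gamma_k^q$, and then $\ar(\G_{p,k})=\gamma_k^p+\dots+\gamma_k$.
\end{proof}

\end{document}
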